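\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,a4wide}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\mo}{\mathbf{m}_0}
\newcommand{\p}{\mathbf{p}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
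\newcommand{\zero}{\mathbf{0}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\res}{\mathbin{\vrule height 1.4ex depth 0pt width 0.12ex\vrule height 0.12ex depth 0pt width 1.1ex}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[An epiperimetric inequality mod $2Q$]{Excess decay for minimizing hypercurrents mod $2Q$ via an epiperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a hypercurrent which minimizes area mod $2Q$ in a $C^2$ submanifold $\Sigma$ of Euclidean space, and suppose that one tangent cone at an interior point is a plane of multiplicity $Q$. De Lellis, Hirsch, Marchese, Spolaor, and Stuvard proved that the $L^2$ excess from that plane decays at a power rate, with an error which is quadratic in the second fundamental form of $\Sigma$. We give a short proof of their theorem. It rests on an epiperimetric inequality for cones mod $2Q$ near a plane of multiplicity $Q$, which we obtain by writing down a competitor and measuring the gain against a paired calibration. Only classical first variation estimates and the basic theory of $BV$ functions are needed.
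\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns hypersurfaces which minimize area modulo an even integer, and their behavior at points where some tangent cone is a plane. The terminology is that of \cite[4.2.26]{Federer} and \cite{DLHMS}.

\begin{definition}\label{d:min}
Fix $p=2Q$ with $Q\geq 1$, an open set $\Omega\subset\R^{m+n}$, and a complete $(m+1)$-dimensional $C^2$ submanifold $\Sigma\subset\R^{m+n}$ without boundary. An integer rectifiable $m$-current $T$ supported in $\Sigma$ is \emph{area minimizing mod $p$} in $\Sigma\cap\Omega$ if $\mass(T)\leq\mass(T+W)$ whenever $W$ is an integer rectifiable boundary mod $p$ with compact support in $\Sigma\cap\Omega$.
\end{definition}

A flat tangent cone of such a current has multiplicity at most $Q$. If the multiplicity is smaller than $Q$, the point is regular by the theorems of Allard \cite{Allard} and White \cite{White86}. If it equals $Q$, the point may be singular, see \cite[Example 1.6]{DLHMS}. The case $p=4$ is covered by White's structure theorem \cite{White79}. For general $Q$, Minter and Wickramasekera \cite{MW} obtained the following result from the regularity theory of stable varifolds \cite{Wic}.

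\begin{theorem}\label{t:unique}
Let $T$ be as in Definition \ref{d:min} and let $q\in\Omega\cap\spt(T)\setminus\spt^p(\partial T)$. If $Q\cur{\pi}$ is a tangent cone to $T$ at $q$ for some $m$-plane $\pi$, then every tangent cone to $T$ at $q$ equals $Q\cur\pi$ mod $p$.
\end{theorem}

De Lellis, Hirsch, Marchese, Spolaor, and Stuvard proved a quantitative version in \cite[Theorem 1.3]{Decay}. To state it, let $\bA$ be the supremum norm of the second fundamental form of $\Sigma$ and set
\[
\bE(T,\pi,q,r):=\frac1{r^{m+2}}\int_{\bB_r(q)}\dist^2(x-q,\pi)\,d\|T\|(x)\,,\qquad
\bar\bE(T,q,r):=\min_{\pi\subset T_q\Sigma}\bE(T,\pi,q,r)\,.
\]

\begin{theorem}\label{t:decay}
There are $\varepsilon,\alpha,C>0$, depending only on $m$, $n$, and $Q$, for which the following holds. Let $T$, $q$, and $\pi$ be as in Theorem \ref{t:unique}, with $T$ a representative mod $p$. Suppose that $\bB_r(q)\subset\Omega\setminus\spt^p(\partial T)$ and
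\[
\|T\|(\bB_r(q))<\left(Q+\tfrac12\right)\omega_mr^m\,,\qquad \bar\bE(T,q,r)+r^2\bA^2\leq\varepsilon\,.
\]
Then
\begin{equation}\label{e:decay}
\bE(T,\pi,q,\rho)\leq C\left(\frac\rho r\right)^\alpha\left(\bar\bE(T,q,r)+r^2\bA^2\right)\qquad\text{for all }0<\rho<\tfrac r2\,.
\end{equation}
\end{theorem}

The exponent $2$ on $\bA$ is what makes \eqref{e:decay} usable in the analysis of the singular set in \cite{Fine}. The proof in \cite{Decay} separates two regimes, according to whether or not $T$ is much closer to an \emph{open book} (a union of half-planes with a common boundary) than to every plane. One regime is handled with the multivalued approximation of \cite{DLHMS} and the linear regularity theory of \cite{Linear,Fine}. The other needs in addition a Whitney decomposition and the blow-up method of \cite{SimonCyl,Wic,Books}. The aim of this note is to prove Theorems \ref{t:unique} and \ref{t:decay} without these tools, and without any $\varepsilon$-regularity theorem. We derive both from a single epiperimetric inequality for the mass, Proposition \ref{p:epi}, which appears to be new.

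Here is the idea. The monotone strings of $Q$ zeros and ones form an isometric copy of $\Z_{2Q}$ in the cube $\{0,1\}^Q$. A hypersurface mod $2Q$ is therefore a $Q$-tuple of sets, and its mass is the sum of their perimeters. Near a plane of multiplicity $Q$, these sets are essentially the subgraphs of functions $z_1,\dots,z_Q$ which at each point are in either increasing or decreasing order. One cannot simply replace the area by the Dirichlet energy of $z$: near an open book with small angle $\theta$ this produces errors of order $\theta^4$, while the possible gain may be arbitrarily small. We first subtract from the area a calibration of a suitable book. What remains equals a quadratic energy up to a \emph{factor} close to $1$, whatever the angle. This energy splits into four pieces, and a harmonic replacement or a radial cut-off lowers each of them by a fixed fraction. The term $\bA^2$ comes for free, because projecting $\Sigma$ on its tangent space distorts areas in $\bB_r$ by a factor $1+O(\bA^2r^2)$.

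Epiperimetric inequalities go back to Reifenberg \cite{Reifenberg}, and Taylor \cite{Taylor} used one for surfaces mod $3$. The closest precedent for ours is \cite[Lemma 6.3]{Fine}, an epiperimetric inequality for the linearized problem; that paper also relates homogeneous minimizers of the linearized problem to scalar harmonic functions. Building a competitor mode by mode is in the spirit of Spolaor and Velichkov \cite{SV}. Paired calibrations are due to Lawlor and Morgan \cite{LM}, and the associated relative energy appears in \cite{FHLS}. The correspondence between flat chains and partitions is classical, see \cite{White96}, and for $Q=2$ the splitting of the mass into two perimeters is the one behind \cite{White79}. Finally, the logarithmic choice of the truncation level in Section \ref{s:lip} is a known device, see for instance \cite{DMS}.

\section{Notation and preliminaries}

\subsection{Notation}
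Open balls of $\R^{m+n}$ are denoted by $\bB_r(q)$, and $\bB_r:=\bB_r(0)$. We write $B_r$ and $\bbD_r$ for the open balls centered at the origin in $\R^{m+1}$ and in $\R^m$, and we set $\bbD:=\bbD_1$, $\bbS:=\partial\bbD$, $\omega_m:=|\bbD|$, and $\bC:=\bbD\times\R$. Points of $\R^{m+1}$ are written $(y,t)$, and $e:=(0,1)$. Positive and negative parts are $a_\pm:=\max\{\pm a,0\}$. Homogeneity always refers to positive dilations. The positive constants $c$ and $C$ depend only on $m$, $n$, and $Q$.

Two integer rectifiable currents are congruent mod $p$ if and only if their multiplicities, with respect to a common orientation, are congruent $\Ha^m$-a.e. A \emph{representative mod $p$} is one whose multiplicity lies in $[-Q,Q]$. For these facts see \cite[4.2.26]{Federer}. We also use that rescalings of a minimizing representative which converge to a tangent cone converge to it as varifolds, see \cite[Section 5]{DLHMS}. For jump sets, traces, and slicing of $BV$ functions we refer to \cite[Chapter 3]{AFP}.

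\subsection{First variation}
We normalize the current as follows.

\begin{assumption}\label{a:main}
$T$, $\Sigma$, $\Omega$ are as in Definition \ref{d:min}, $T$ is a representative mod $p$, and
\[
\bB_1\subset\Omega\setminus\spt^p(\partial T)\,,\qquad\Theta_T(0)=Q\,,\qquad\|T\|(\bB_1)<\left(Q+\tfrac12\right)\omega_m\,,\qquad\bA\leq1\,.
\]
Moreover $T_0\Sigma=\R^{m+1}\times\{0\}$, and $\pi_0:=\R^m\times\{0\}$ attains $\bar\bE(T,0,1)$. We set $\mo:=\bar\bE(T,0,1)+\bA^2$.
\end{assumption}

By \cite[Lemma 5.1]{DLHMS},
\begin{equation}\label{e:fv}
\int\Div_TX\,d\|T\|=-\int X\cdot\vec H_T\,d\|T\|\qquad\text{for all }X\in C^1_c(\bB_1;\R^{m+n})\,,
\end{equation}
where $\vec H_T$ is normal to $\Sigma$ and $|\vec H_T|\leq m\bA$. Let $\p_T$ be the orthogonal projection on the tangent plane of $T$, let $x^\perp:=x-\p_Tx$, and set
\[
\bI(r):=\int_{\bB_r}\frac{|x^\perp|^2}{|x|^{m+2}}\,d\|T\|\,.
\]
We need three classical consequences of \eqref{e:fv}, see \cite[\S17 and \S22]{SimonGMT}.
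\begin{itemize}
\item[(a)] For $x\in\spt(T)\cap\bB_1$, the function $\exp(m\bA r)\,r^{-m}\|T\|(\bB_r(x))$ is nondecreasing for $0<r\leq1-|x|$, and its limit at $0$ is $\omega_m\Theta_T(x)\geq\omega_m$. In particular $\|T\|(\bB_r)\leq Cr^m$.
\item[(b)] For $r<1$, $\bI(r)$ is finite and
\begin{equation}\label{e:mono}
\frac{\|T\|(\bB_r)}{r^m}-Q\omega_m=\bI(r)+\int_0^r\frac1{s^{m+1}}\int_{\bB_s}x\cdot\vec H_T\,d\|T\|\,ds\,.
\end{equation}
\item[(c)] $\int_{\bB_{3/4}}|\p_T-\p_{\pi_0}|^2\,d\|T\|\leq C\mo$.
\end{itemize}
Since $|x^\perp|\leq\dist(x,\pi_0)+|\p_T-\p_{\pi_0}||x|$, (c) gives
\begin{equation}\label{e:annulus}
\bI(\tfrac34)-\bI(\tfrac1{16})\leq C\mo\,.
\end{equation}

The next lemma, a variant of the weighted monotonicity formulas of \cite{SimonCyl,Decay}, shows that $\bI$ controls how the excess changes with the scale. For an $m$-plane $\pi$ through the origin put
\[
\bE_\pi(r):=\frac1{r^{m+2}}\int\zeta_r^2\,\dist^2(x,\pi)\,d\|T\|\,,\qquad\zeta_r(x):=\left(1-r^{-2}|x|^2\right)_+\,.
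\]

\begin{lemma}\label{l:height}
Under Assumption \ref{a:main}, for every $\pi$ and all $0<s<r<1$,
\[
\left|\bE_\pi(r)^{1/2}-\bE_\pi(s)^{1/2}\right|\leq C\int_s^r\bI(\tau)^{1/2}\,\frac{d\tau}\tau\,.
\]
\end{lemma}

\begin{proof}
Write $d:=\dist(\cdot,\pi)$ and test \eqref{e:fv} with $X=\zeta_r^2d^2x$. Using $x\cdot\nabla d^2=2d^2$ and $x\cdot\vec H_T=x^\perp\cdot\vec H_T$, we find
\[
r^{m+3}\,\bE_\pi'(r)=\int\left(-\zeta_r^2\,\nabla d^2\cdot x^\perp+\frac4{r^2}\,\zeta_r\,d^2|x^\perp|^2+\zeta_r^2\,d^2\,x^\perp\cdot\vec H_T\right)d\|T\|\,.
\]
On $\bB_r$ both $d$ and $|x^\perp|$ are at most $r$, so each term is bounded by $C\zeta_r\,d\,|x^\perp|$. The Cauchy--Schwarz inequality gives $r|\bE_\pi'(r)|\leq C\,\bE_\pi(r)^{1/2}\,\bI(r)^{1/2}$, and we integrate.
\end{proof}

\subsection{Labelings}
Let $\zero:=(0,\dots,0)$ and $\one:=(1,\dots,1)$ in $\R^Q$, and define
\[
\sC^+:=\{u\in\R^Q:u_1\leq\dots\leq u_Q\}\,,\qquad\sC^-:=-\sC^+\,,\qquad\sC:=\sC^+\cup\sC^-\,.
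\]
Note that $\sC^+\cap\sC^-=\R\one$. The cone $\sC$ is a concrete model of the space $\mathscr A_Q(\R)$ of \cite{Linear}. The set of \emph{labels} is $\sL:=\sC\cap\{0,1\}^Q$. Its $2Q$ elements form a cycle $(\sigma^i)_{i\in\Z_p}$: for $0\leq i\leq Q$, the string $\sigma^i$ consists of $i$ ones followed by zeros, and $\sigma^{Q+i}:=\one-\sigma^i$. The step from $\sigma^{i-1}$ to $\sigma^i$ changes only the coordinate whose index is congruent to $i$ mod $Q$. A shortest path in the cycle has at most $Q$ steps, so it changes no coordinate twice. Hence
\begin{equation}\label{e:isometry}
\sum_{j=1}^Q|\sigma^i_j-\sigma^k_j|=\min_{l\in\Z}|i-k+lp|\,.
\end{equation}
We let $\iota(\sigma^i):=i$ for $0\leq i<p$.

\begin{definition}
A \emph{labeling} of an open set $U\subset\R^{m+1}$ is a map $\phi\in BV_{\rm loc}(U;\R^Q)$ with values in $\sL$. Its \emph{area} is the measure
\[
\bF(\phi,\cdot):=\sum_{j=1}^Q|D\phi_j|\,.
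\]
We write $D\phi_j=-\nu_j|D\phi_j|$, so that $\nu_j$ is the outer unit normal of $\{\phi_j=1\}$.
\end{definition}

For an integer valued function $f$ on $\R^{m+1}$, let $\cur f$ be the $(m+1)$-current with multiplicity $f$. By \eqref{e:isometry}, $\bF(\phi,\cdot)$ is the mass measure of a representative mod $p$ of $\partial\cur{\iota\circ\phi}$ in $U$. In particular it does not change if the labels are shifted cyclically. Conversely, every cycle comes locally from a labeling. This is standard, and a proof is included in the appendix.

\begin{lemma}\label{l:label}
Let $B\subset\R^{m+1}$ be an open ball and $S$ a compactly supported integer rectifiable $m$-current with $\spt^p(\partial S)\cap\overline B=\emptyset$ and $B\not\subset\spt(S)$. Then there is a labeling $\phi$ of $B$ such that the multiplicities of $S$ and $\partial\cur{\iota\circ\phi}$ are congruent mod $p$ at $\Ha^m$-a.e.\ point of $B$. If $S$ is a representative mod $p$, then $\|S\|=\bF(\phi,\cdot)$ in $B$.
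\end{lemma}

\section{The epiperimetric inequality and the proof of Theorem \ref{t:decay}}

The main result behind Theorem \ref{t:decay} is the following. It involves no minimality assumption.

\begin{proposition}[Epiperimetric inequality]\label{p:epi}
There are $\eta,\kappa\in(0,1)$, depending only on $m$ and $Q$, with the following property. Let $\phi$ be a $0$-homogeneous labeling of $\R^{m+1}$ such that
\begin{equation}\label{e:flat}
\phi=\zero\ \text{ on }\{t>\eta|y|\}\,,\qquad\phi=\one\ \text{ on }\{t<-\eta|y|\}\,.
\end{equation}
Then there is a labeling $\psi$, equal to $\phi$ outside a compact subset of $B_1$, such that
\[
\bF(\psi,B_1)-Q\omega_m\leq(1-\kappa)\left(\bF(\phi,B_1)-Q\omega_m\right)\,.
\]
\end{proposition}

If $\bF(\phi,B_1)\leq Q\omega_m$ one may take $\psi=\phi$, so the statement remains true when $\eta$ or $\kappa$ is decreased. Sections \ref{s:cal} to \ref{s:final} are devoted to its proof. In this section we deduce the two theorems from it, starting with the passage from $T$ to a labeling.

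\begin{lemma}\label{l:reduction}
If Assumption \ref{a:main} holds and $\mo$ is small enough, there is a labeling $\phi$ of $B_{3/4}$ with the following properties for every $r\leq\frac18$.
\begin{itemize}
\item[(i)] If $\psi$ is a labeling equal to $\phi$ outside $\overline B_r$, then $\bF(\phi,\overline B_r)\leq(1+C\bA^2r^2)\,\bF(\psi,\overline B_r)$.
\item[(ii)] The function $\bW(r):=r^{-m}\bF(\phi,B_r)-Q\omega_m$ satisfies $|\bW(r)|\leq C$ and
\[
\bI(r)-C\bA^2r^2\leq\bW(r)\leq\bI(2r)+C\bA^2r^2\,.
\]
\item[(iii)] The support of $\bF(\phi,\cdot)$ in $B_{2r}$ lies in the projection of $\spt(T)\cap\bB_{3r}$ on $T_0\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\Sigma$ is complete and $\bA$ is small, $\Sigma$ contains the graph $\Sigma_0$ of a $C^2$ map $\Psi:B_2\to\R^{n-1}$ with $\Psi(0)=0$, $D\Psi(0)=0$, and $|D^2\Psi|\leq C\bA$. Set $G(x):=(x,\Psi(x))$.

We first check that $\spt(T)\cap\bB_{1/2}\subset\Sigma_0$. The set $\Sigma_0\cap\bB_1$ is open and closed in $\Sigma\cap\bB_1$. So the parts of $T$ inside and outside $\Sigma_0$ have disjoint supports in $\bB_1$, and each of them satisfies \eqref{e:fv} and hence (a). Suppose the claim fails along a sequence with $\mo\to0$. A subsequence of the outer parts converges in $\bB_1$ to a stationary varifold supported in $\pi_0$. The limit is a constant multiple of $\pi_0$ by the constancy theorem \cite[\S41]{SimonGMT}, and the multiplicity is at least $1$ by (a). Thus the outer parts have mass at least $\omega_m-o(1)$ in $\bB_1$. By (a), the inner parts have mass at least $Q\omega_m-o(1)$. This contradicts Assumption \ref{a:main}.

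Let $S$ be the projection of $T\res(\Sigma_0\cap\bB_1)$ on $T_0\Sigma=\R^{m+1}$. By (a), $\spt(S)\cap B_{3/4}$ has finite $\Ha^m$ measure. Lemma \ref{l:label} thus gives a labeling $\phi$ of $B_{3/4}$ with $\bF(\phi,\cdot)=\|S\|$. For $x\in B_r$ and $v\in\R^{m+1}$ we have
\begin{equation}\label{e:distortion}
|v|\leq|DG(x)v|\leq(1+C\bA^2r^2)|v|\,,\qquad|x|\leq|G(x)|\leq(1+C\bA^2r^2)|x|\,,
\end{equation}
and (iii) follows.

For (i), let $W$ be the sum of $G_\sharp\partial\cur{\iota\circ\psi-\iota\circ\phi}$ and of $p$ times a rectifiable current in $G(\overline B_r)$, chosen so that $T+W$ is a representative mod $p$. Then $W$ is admissible in Definition \ref{d:min}, and the part of $T+W$ in $G(\overline B_r)$ projects to a current of mass $\bF(\psi,\overline B_r)$. So (i) follows from minimality and \eqref{e:distortion}.

For (ii), note that $DG(x)x$ is tangent to $\Sigma$ at $G(x)$ and $|G(x)-DG(x)x|\leq C\bA|x|^2$. Since $\vec H_T$ is normal to $\Sigma$, we get $|x\cdot\vec H_T|\leq C\bA^2|x|^2$ on $\spt(T)\cap\bB_{1/2}$, as in \cite[Appendix A]{DLS}. The last term of \eqref{e:mono} is therefore $O(\bA^2r^2)$ for $r\leq\frac12$. By \eqref{e:distortion},
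\[
(1+C\bA^2r^2)^{-1}\|T\|(\bB_r)\leq\bF(\phi,B_r)\leq\|T\|(\bB_{r'})\,,\qquad r':=(1+C\bA^2r^2)\,r\leq2r\,.
\]
Applying \eqref{e:mono} at the radii $r$ and $r'$ gives (ii).
\end{proof}

\subsection{Proof of Theorem \ref{t:decay}}
We may take $q=0$ and $r=1$. Then Assumption \ref{a:main} holds after a rotation, and $\mo\leq\varepsilon$. Let $\phi$ and $\bW$ be as in Lemma \ref{l:reduction}. Fix $\eta$ and $\kappa$ as in Proposition \ref{p:epi}, with $\eta$ small enough for Step 1 below and with $\alpha:=m\kappa/(1-\kappa)\leq1$.

Call a radius $r\leq\frac18$ \emph{flat} if $\bE_{\pi_0}(6r)\leq\delta$. We choose $\delta=\delta(\eta)>0$ so that, for every flat $r$,
\begin{equation}\label{e:slab}
\phi\text{ is constant on each of the two sets }B_{2r}\cap\{\pm t>\tfrac12\eta r\}\,.
\end{equation}
This is possible. If \eqref{e:slab} fails, Lemma \ref{l:reduction}(iii) gives $x\in\spt(T)\cap\bB_{3r}$ with $\dist(x,\pi_0)\geq\frac12\eta r$, and then (a) on $\bB_{\eta r/4}(x)$ yields $\bE_{\pi_0}(6r)\geq c\eta^{m+2}$.

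\medskip
\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{e:ode}
r\bW'(r)\geq\alpha\bW(r)-C\bA^2r^2\qquad\text{for a.e.\ flat }r\,.
\end{equation}
Let $k\leq Q$ be the distance in the cycle between the two labels in \eqref{e:slab}. Replacing $\phi$ by these labels on the two halves of $B_r$, we get from Lemma \ref{l:reduction}(i) and (ii)
\[
Q\omega_m-C\bA^2\leq r^{-m}\bF(\phi,B_r)\leq(1+C\bA^2)(k\omega_m+C\eta)\,.
\]
So $k=Q$ if $\eta$ and $\varepsilon$ are small. After a cyclic shift, the upper label is $\zero$ and the lower one is $\one$.

We now slice each set $\{\phi_j=1\}$ with spheres, see \cite[\S28]{SimonGMT}. For a.e.\ $r$, the cone $\phi^r(x):=\phi(rx/|x|)$ is a labeling, it has the same traces as $\phi$ on $\partial B_r$, and
\[
\bF(\phi^r,B_1)\leq\frac1{mr^{m-1}}\,\frac d{dr}\bF(\phi,B_r)=Q\omega_m+\bW(r)+\frac rm\bW'(r)\,.
\]
By \eqref{e:slab}, $\phi^r$ satisfies \eqref{e:flat}. Let $\psi$ be given by Proposition \ref{p:epi}, and replace $\phi$ by $\psi(\cdot/r)$ in $B_r$. Lemma \ref{l:reduction}(i) and the bound on $\bW$ give
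\[
\bW(r)-C\bA^2r^2\leq(1-\kappa)\left(\bW(r)+\frac rm\bW'(r)\right)\,,
\]
which is \eqref{e:ode}.

\medskip
\noindent\textbf{Step 2.} Suppose that $s\leq\frac1{16}$ and that all radii in $[s,\frac18]$ are flat. We claim that
\begin{equation}\label{e:I-decay}
\bI(r)\leq C\mo r^\alpha\qquad\text{for all }r\in[s,\tfrac34]\,,
\end{equation}
with $C$ independent of $s$. Since $\bF(\phi,B_r)$ is nondecreasing, the singular part of the derivative of $\bW$ is nonnegative. So \eqref{e:ode} integrates to $\bW(r)\leq(8r)^\alpha(\bW(\frac18)+C\bA^2)$ on $[s,\frac18]$. By Lemma \ref{l:reduction}(ii) and \eqref{e:annulus},
\[
\bI(r)\leq(8r)^\alpha\left(\bI(\tfrac14)+C\bA^2\right)\leq(8r)^\alpha\left(\bI(\tfrac1{16})+C\mo\right)\qquad\text{for all }r\in[s,\tfrac18]\,.
\]
The choice $r=\frac1{16}$ shows that $(1-2^{-\alpha})\,\bI(\frac1{16})\leq C\mo$. This proves \eqref{e:I-decay} for $r\leq\frac18$, and \eqref{e:annulus} covers the remaining radii.

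\medskip
\noindent\textbf{Step 3.} All radii in $(0,\frac18]$ are flat if $\varepsilon$ is small. Indeed, $\bE_{\pi_0}\leq C\mo$ on $[\frac38,\frac34]$, so the radii in $[\frac1{16},\frac18]$ are flat. Suppose those in $[s,\frac18]$ are flat, with $s\leq\frac1{16}$. Then \eqref{e:I-decay} and Lemma \ref{l:height} give $\bE_{\pi_0}\leq C\mo\leq\delta$ on $[s,\frac34]$, with $C$ independent of $s$. Hence the radii in $[\frac s6,\frac18]$ are flat, and we conclude by induction.

\medskip
\noindent\textbf{Step 4.} We now know \eqref{e:I-decay} on all of $(0,\frac34]$. Since $Q\cur\pi$ is a tangent cone, $\bE_\pi(r_k)\to0$ for some sequence $r_k\downarrow0$. Lemma \ref{l:height} with $s=r_k$ then gives $\bE_\pi(r)\leq C\mo r^\alpha$ for all $r\leq\frac34$. As $\bE(T,\pi,0,\rho)\leq C\,\bE_\pi(\frac32\rho)$, this is \eqref{e:decay}.\qed

\subsection{Proof of Theorem \ref{t:unique}}
We may assume that $T$ is a representative mod $p$. The proof above uses the second fundamental form of $\Sigma$ only in $\bB_{3r}(q)$, where it is bounded for small $r$. Along the radii which produce $Q\cur\pi$, the hypotheses of Theorem \ref{t:decay} are thus eventually satisfied. By \eqref{e:decay}, every tangent cone is supported in $\pi$. It is stationary and has density $Q$ at the origin, so by the constancy theorem its multiplicity is $\pm Q$ almost everywhere on $\pi$. Hence it equals $Q\cur\pi$ mod $p$.\qed

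\section{Proof of Proposition \ref{p:epi}: calibrations}\label{s:cal}

\begin{definition}
A family of $2Q$ unit vectors $N_1^\pm,\dots,N_Q^\pm\in\R^{m+1}$ is \emph{balanced} if $\sum_jN_j^+=\sum_jN_j^-$. Given a balanced family, we define $P:\sL\to\R^{m+1}$ by
\[
P(\sigma):=\sum_j\sigma_jN_j^\pm\qquad\text{for }\sigma\in\sL\cap\sC^\pm\,.
\]
The \emph{relative area} of a labeling $\phi$ is the measure $\cE(\phi,\cdot):=\bF(\phi,\cdot)+\Div(P\circ\phi)$.
\end{definition}

The balancing condition says exactly that the two definitions of $P(\one)$ agree. The points $P(\sigma^i)$ are then the vertices of a closed polygon, whose $2Q$ edges are the vectors $N_j^\pm$ up to sign.

\begin{lemma}\label{l:cal}
For every balanced family and every labeling $\phi$ of $\R^{m+1}$ the following holds.
\begin{itemize}
\item[(i)] There are Borel functions $\epsilon_j$ with values in $\{+,-\}$ such that
\[
\cE(\phi,\cdot)=\sum_j\left(1-\nu_j\cdot N_j^{\epsilon_j}\right)|D\phi_j|=\frac12\sum_j\left|\nu_j-N_j^{\epsilon_j}\right|^2|D\phi_j|\,.
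\]
At a jump between two labels of $\sC^+$ all the signs may be taken to be $+$, and likewise for $\sC^-$. In particular $0\leq\cE(\phi,\cdot)\leq2\,\bF(\phi,\cdot)$.
\item[(ii)] If $\psi$ is a labeling equal to $\phi$ outside a compact subset of $B_r$, then
\[
\bF(\phi,B_r)-\bF(\psi,B_r)=\cE(\phi,B_r)-\cE(\psi,B_r)\,.
\]
\item[(iii)] $\bF(\phi,B_1)-Q\omega_m\leq\cE(\phi,B_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a jump point with normal $\nu$ and traces $\phi^\pm$, where $\nu$ points towards $\phi^+$. The density of $\Div(P\circ\phi)$ with respect to $\Ha^m$ is $(P(\phi^+)-P(\phi^-))\cdot\nu$. Join $\phi^-$ to $\phi^+$ by a shortest path in the cycle, staying in $\sC^+$ or in $\sC^-$ when both traces lie there. The path changes each coordinate with $\phi_j^+\neq\phi_j^-$ exactly once, and no other. That step changes $P$ by $(\phi_j^+-\phi_j^-)N_j^{\epsilon_j}$ for some sign $\epsilon_j$. Since $\nu_j=-(\phi_j^+-\phi_j^-)\nu$, (i) follows.

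Statement (ii) is the divergence theorem.

For (iii), let $M(x):=\max_\sigma P(\sigma)\cdot x$. A closed polygon covers its projection on a line at least twice, so $M(x)+M(-x)\leq\frac12\sum_{j,\pm}|N_j^\pm\cdot x|$. Moreover $\int_{\partial B_1}|N\cdot x|=2\omega_m$ for every unit vector $N$. Using the inner trace of $\phi$, we obtain
\[
\bF(\phi,B_1)-\cE(\phi,B_1)=-\int_{\partial B_1}P(\phi)\cdot x\leq\int_{\partial B_1}M(-x)\leq\frac14\cdot2Q\cdot2\omega_m=Q\omega_m\,.\qedhere
\]
\end{proof}

We next compute the relative area of a graph. A map $h$ with values in $\sC$ defines $\phi^h$, with values in $\sL$, by
\[
\phi^h_j(y,t):=1\ \text{ if }t<h_j(y)\,,\qquad\phi^h_j(y,t):=0\ \text{ otherwise}\,.
\]
For $\xi\in\R^m$ let $N(\xi):=(-\xi,1)/\sqrt{1+|\xi|^2}$. We call two $Q\times m$ matrices $\Xi^\pm$ \emph{balanced} if their rows $\xi_j^\pm$ give a balanced family $N_j^\pm=N(\xi_j^\pm)$. For a Borel set $A\subset\bbD$ we then put
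\[
\cD(h,A):=\int_{A\cap\{h\in\sC^+\}}|Dh-\Xi^+|^2+\int_{A\cap\{h\notin\sC^+\}}|Dh-\Xi^-|^2\,,\qquad\cD(h):=\cD(h,\bbD)\,.
\]

\begin{lemma}\label{l:graph}
Let $\Xi^\pm$ be balanced and let $h:\bbD\to\sC$ be continuous and of class $W^{1,2}$. Then $\phi^h$ is a labeling of $\bC$ and
\[
2\,\cE(\phi^h,A\times\R)\leq\cD(h,A)\,.
\]
If all the $|Dh_j|$ and $|\xi_j^\pm|$ are at most $L$, then also $\cD(h,A)\leq2(1+L^2)^{3/2}\,\cE(\phi^h,A\times\R)$.
\end{lemma}

\begin{proof}
The measure $D\phi^h_j$ is the image of $(Dh_j,-1)\,dy$ under the map $y\mapsto(y,h_j(y))$. Over the open set $\{h\in\sC^\pm\setminus\R\one\}$ all labels lie in $\sC^\pm$. On $\{h\in\R\one\}$ the gradients $Dh_j$ agree a.e., so over this set the measures $D\phi^h_j$ agree and the jumps are between $\zero$ and $\one$. By Lemma \ref{l:cal}(i),
\[
\cE(\phi^h,A\times\R)=\int_A\sum_j\left(\sqrt{1+|Dh_j|^2}-(-Dh_j,1)\cdot N(\xi_j^\epsilon)\right)dy\,,
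\]
with $\epsilon=+$ where $h\in\sC^+$ and $\epsilon=-$ elsewhere. The $j$-th summand is the remainder, evaluated at $Dh_j$, of the first order Taylor expansion of $\xi\mapsto\sqrt{1+|\xi|^2}$ around $\xi_j^\epsilon$. The eigenvalues of the Hessian of this function lie between $(1+|\xi|^2)^{-3/2}$ and $1$.
\end{proof}

\section{Proof of Proposition \ref{p:epi}: Lipschitz approximation}\label{s:lip}

The calibration will be chosen only after the cone has been approximated by a graph. For this reason we estimate the error of the approximation through the steep part of the cone alone.

\begin{proposition}\label{p:lip}
Let $\phi$ be a $0$-homogeneous labeling satisfying \eqref{e:flat} with $\eta\leq\frac1{16}$, and set
\[
X:=\sum_j\int_{\bC\cap\{|\nu_j-e|>\sqrt\eta\}}|\nu_j-e|^2\,d|D\phi_j|\,.
\]
Then there are $\lambda\in[\eta^{1/2},\eta^{1/4}]$, a Borel set $K\subset\R^m$ invariant under dilations, and a $1$-homogeneous map $z:\R^m\to\sC$ such that $\phi=\phi^z$ a.e.\ on $K\times\R$ and
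\begin{equation}\label{e:lip}
|z(y)|\leq C\eta|y|\,,\qquad\Lip(z)\leq C\lambda\,,\qquad\lambda^2\,|\bbD\setminus K|\leq\frac{CX}{|\log\eta|}\,.
\end{equation}
\end{proposition}

\begin{proof}
Fix a Borel representative of $\phi$ which is $0$-homogeneous, takes values in $\sL$, and satisfies \eqref{e:flat} at every point. Let $\p(y,t):=y$, and define the $m$-homogeneous measures
\[
\mu_\lambda:=\sum_j\p_\sharp\Big(|\nu_j-e|\,|D\phi_j|\res\{|\nu_j-e|>\lambda\}\Big)\,.
\]
By Fubini's theorem $\int_{\sqrt\eta}^\infty\mu_\lambda(\bbD)\,d\lambda\leq X$. We can therefore fix $\lambda\in[\eta^{1/2},\eta^{1/4}]$ with
\begin{equation}\label{e:level}
\lambda\,\mu_\lambda(\bbD)\leq\frac{4X}{|\log\eta|}\,.
\end{equation}

\medskip
\noindent\textbf{Step 1. The heights.} The functions
\[
u_j(y):=\int_0^\infty\phi_j(y,t)\,dt-\int_{-\infty}^0\left(1-\phi_j(y,t)\right)dt
\]
are $1$-homogeneous, and $|u_j(y)|\leq\eta|y|$. Integrating by parts in $y$ and in $t$, we see that
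\[
Du_j=-\p_\sharp\big(\p(\nu_j)\,|D\phi_j|\big)\,,\qquad\p_\sharp\big((\nu_j\cdot e)\,|D\phi_j|\big)=dy\,.
\]
A unit vector $\nu$ satisfies $|\p(\nu)|\leq2\lambda\,\nu\cdot e$ if $|\nu-e|\leq\lambda$, and $|\p(\nu)|\leq2\lambda\,\nu\cdot e+3|\nu-e|$ otherwise. Hence
\begin{equation}\label{e:Du}
|Du_j|\leq2\lambda\,dy+3\mu_\lambda\,.
\end{equation}

\medskip
\noindent\textbf{Step 2. The good set.} Let $M\mu_\lambda$ be the centered maximal function of $\mu_\lambda$. We let $K$ be the set of Lebesgue points $y$ of $u$ such that $M\mu_\lambda(y)\leq\lambda$ and each $\phi_j(y,\cdot)$ agrees a.e.\ with a nonincreasing function. It is invariant under dilations.

If $\phi_j(y,\cdot)$ is not of this kind, its positive variation is at least $1$. By slicing, the set of such $y\in\bbD$ has measure at most $\sum_j\int_{\bC}(\nu_j\cdot e)_-\,d|D\phi_j|\leq\mu_\lambda(\bbD)$. We also have
\[
|\bbD\cap\{M\mu_\lambda>\lambda\}|\leq C\lambda^{-1}\mu_\lambda(\bbD)\,.
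\]
This is trivial if $\mu_\lambda(\bbD)\geq2^{-m}\omega_m\lambda$. Otherwise, by homogeneity, only balls of radius less than $1$ can contribute, and it is the weak $(1,1)$ inequality for $\mu_\lambda\res\bbD_2$. With \eqref{e:level}, the last estimate in \eqref{e:lip} follows.

For $y\in K$ we have $\phi_j(y,t)=1$ for a.e.\ $t<u_j(y)$ and $\phi_j(y,t)=0$ for a.e.\ $t>u_j(y)$. Moreover $u(y)\in\sC$. Indeed, a sequence which is not monotone has indices $i<j<k$ such that $u_j>\max\{u_i,u_k\}$ or $u_j<\min\{u_i,u_k\}$. For $t$ in an interval, $\phi(y,t)$ would then contain the pattern $0,1,0$ or $1,0,1$, which no label does.

\medskip
\noindent\textbf{Step 3. Extension.} At Lebesgue points one has the standard estimate
\[
|u_j(y)-u_j(y')|\leq C|y-y'|\left(M|Du_j|(y)+M|Du_j|(y')\right)\,,
\]
cf.\ \cite[Section 6.6.2]{EG}. By \eqref{e:Du} and $|u_j(y)|\leq\eta|y|$, each $u_j$ is $C\lambda$-Lipschitz on $K\cup\{0\}$. Extend it by $\inf_{y'\in K\cup\{0\}}\left(u_j(y')+C\lambda|y-y'|\right)$ and truncate the extension at $\pm\eta|y|$. Both operations preserve homogeneity.

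To obtain $z$, we compose with a $1$-homogeneous Lipschitz retraction of $\R^Q$ onto $\sC$. Here is one for $Q\geq2$. Given $u\in\R^Q$, let $d_j:=u_{j+1}-u_j$ and $M_\pm:=\max_j(d_j)_\pm$. Keep $u_1$, and replace each $d_j$ by $(d_j-M_-)_+-(d_j+M_+)_-$. The new increments are all nonnegative if $M_+\geq M_-$, all nonpositive if $M_+\leq M_-$, and unchanged if $u\in\sC$.
\end{proof}

\section{Proof of Proposition \ref{p:epi}: a competitor for graphs}

This section contains the core of the argument.

\begin{proposition}\label{p:graphs}
There are $c_0,\eta_0>0$ with the following property. Let $z:\R^m\to\sC$ be Lipschitz and $1$-homogeneous, with $\|z\|_\infty:=\max_{\bbS}|z|\leq\eta_0$. Then there are balanced matrices $\Xi^\pm$ and a continuous $W^{1,2}$ map $h:\overline\bbD\to\sC$ such that
\[
h=z\ \text{ on }\bbS\,,\qquad|\Xi^\pm|+\max|h|\leq C\|z\|_\infty\,,\qquad\cD(h)\leq(1-c_0)\,\cD(z)\,.
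\]
\end{proposition}

\subsection{Two ways of lowering the Dirichlet energy}
Set $\bu:=Q^{-1/2}\one$ and let $\sW$ be the convex cone $\sC^+\cap\bu^\perp$. For $a,b\in\sW$,
\begin{equation}\label{e:acute}
a\cdot b=\frac1Q\sum_{i<j}(a_j-a_i)(b_j-b_i)\geq\frac1Q(a_Q-a_1)(b_Q-b_1)\geq\frac{|a||b|}{Q^2}\,.
\end{equation}
We write $\Dir(g):=\int_{\bbD}|Dg|^2$ and $\|g\|:=\|g\|_{L^2(\bbS)}$, and we let $\ell_g$ be the orthogonal projection of $g$ on the linear maps in $L^2(\bbS)$.

\begin{lemma}\label{l:linear}
There are $c_1,\delta_0,r_0\in(0,1)$ and a Lipschitz function $\chi:\overline\bbD\to[0,1]$, with $\chi=1$ on $\bbS$ and $\chi=0$ on $\bbD_{r_0}$, such that the following holds for every Lipschitz $1$-homogeneous map $g$ on $\R^m$ with values in $\R$ or $\R^Q$. Let $\hat g$ be the continuous map which is harmonic in $\bbD_{r_0}$ and equals $g$ elsewhere.
\begin{itemize}
\item[(i)] $\Dir(\hat g-\ell_g)\leq(1-c_1)\,\Dir(g-\ell_g)$.
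\item[(ii)] If $g$ takes values in $\sW$, then so does $\hat g$, and $\Dir(\hat g)\leq(1-c_1)\,\Dir(g)$.
\item[(iii)] $\Dir(\chi g)\leq(1-c_1)\,\Dir(g)$ in each of the following two cases:
\begin{itemize}
\item[$\bullet$] $\Ha^{m-1}(\bbS\cap\{g\neq0\})\leq\delta_0$;
\item[$\bullet$] $\int_{\bbS}g=0$ and $\Ha^{m-1}(\bbS\cap\{g=0\})\geq\delta_0$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (iii), which determines $\delta_0$, $\chi$, and $r_0$. Put
\[
\cJ(g):=\int_{\bbS}\left(|\nabla_{\bbS}\,g|^2-(m-1)|g|^2\right)\,,
\]
and let $\bar g$ be the mean of $g$ on $\bbS$. Spherical harmonics of degree $k$ have eigenvalue $k(k+m-2)$; for $m=1$ only the degrees $0$ and $1$ occur. Thus
\[
\cJ(g)\geq(m+1)\|g-\bar g-\ell_g\|^2-(m-1)\|\bar g\|^2\,.
\]
In the first case $\|\bar g\|+\|\ell_g\|\leq C\int_{\bbS}|g|\leq C\sqrt{\delta_0}\,\|g\|$, and we fix $\delta_0$ so small that $\cJ(g)\geq\|g\|^2$. In the second case $\bar g=0$ and
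\[
\|g-\ell_g\|^2\geq\int_{\bbS\cap\{g=0\}}|\ell_g|^2\geq c\|\ell_g\|^2\,,
\]
because for a linear $\ell\neq0$ the measure of $\bbS\cap\{|\ell|\leq s\|\ell\|\}$ tends to $0$ with $s$, uniformly in $\ell$. So $\cJ(g)\geq c\|g\|^2$ in both cases.

For a radial function $\chi=\chi(r)$ with $\chi(1)=1$, an integration by parts in $r$ gives
\[
\Dir(\chi g)=\|g\|^2+\int_0^1\left(\chi^2\,\cJ(g)+r^2(\chi')^2\,\|g\|^2\right)r^{m-1}\,dr\,.
\]
In particular $\Dir(g)=\|g\|^2+\frac1m\cJ(g)\leq C\cJ(g)$. Take $\chi(r):=(1+\theta\log r)_+$ and $r_0:=\exp(-1/\theta)$, with $\theta\in(0,1)$. Then $r|\chi'|\leq\theta$ and $1-\chi^2\geq\theta\min\{1,|\log r|\}$, so that
\[
\Dir(g)-\Dir(\chi g)\geq c\,\theta\,\cJ(g)-\theta^2\|g\|^2\,.
\]
Fixing $\theta$ small proves (iii).

For (i), expand $g-\ell_g$ in spherical harmonics. For a normalized harmonic of degree $k$, the harmonic extension to $\bbD$ has energy $k$ and the $1$-homogeneous extension has energy $k+\frac1m(k-1)^2$. Since $k\leq2(k-1)^2$ for $k\neq1$, scaling to $\bbD_{r_0}$ gives
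\begin{equation}\label{e:gain}
\Dir(g)-\Dir(\hat g)=\Dir(g-\ell_g)-\Dir(\hat g-\ell_g)\geq\frac{r_0^m}{2m+1}\,\Dir(g-\ell_g)\,.
\end{equation}

For (ii), $\hat g$ takes values in $\sW$ by Poisson's formula and convexity. By \eqref{e:acute} we have $\int_{\bbS}|g|\leq Q\,|\int_{\bbS}g|$, hence
\[
\|\ell_g\|\leq C\int_{\bbS}|g|\leq C\left|\int_{\bbS}(g-\ell_g)\right|\leq C\,\Dir(g-\ell_g)^{1/2}\,.
\]
Thus $\Dir(g)\leq C\,\Dir(g-\ell_g)$, and (ii) follows from \eqref{e:gain}.
\end{proof}

\subsection{Proof of Proposition \ref{p:graphs}}
Let $\bar z:=z\cdot\bu$. The map $z-\bar z\bu$ takes values in $\sW\cup(-\sW)$, and the two cones meet only at $0$. We can therefore write
\[
z=\bar z\,\bu+v^+-v^-\,,
\]
where $v^\pm:\R^m\to\sW$ are Lipschitz and $1$-homogeneous, and at each point at least one of them vanishes. Below we use repeatedly that the gradient of a Sobolev map vanishes a.e.\ on its zero set. The bound on $\max|h|$ will be clear from the maximum principle.

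\medskip
\noindent\textbf{Step 1. One phase is small.} Suppose that $\Ha^{m-1}(\bbS\cap\{v^-\neq0\})\leq\delta_0$; the case in which this holds for $v^+$ is symmetric. Put $f:=\bar z$ and
\[
\Xi^+=\Xi^-:=\bu\otimes\nabla\ell_f\,,\qquad h:=\hat f\,\bu+\widehat{v^+}-\chi v^-\,.
\]
These matrices are trivially balanced. At each point one of $\widehat{v^+}$ and $\chi v^-$ vanishes. So $h$ takes values in $\sC$ and, by Lemma \ref{l:linear},
\begin{align*}
\cD(h)&=\Dir(\hat f-\ell_f)+\Dir(\widehat{v^+})+\Dir(\chi v^-)\\
&\leq(1-c_1)\left(\Dir(f-\ell_f)+\Dir(v^+)+\Dir(v^-)\right)=(1-c_1)\,\cD(z)\,.
\end{align*}

\medskip
\noindent\textbf{Step 2. Decomposition when both phases are large.} From now on both sets $\bbS\cap\{v^\pm\neq0\}$ have measure larger than $\delta_0$. Define
\[
a^\pm:=\frac{\int_{\bbS}v^\pm}{\left|\int_{\bbS}v^\pm\right|}\in\sW\,,\qquad g^\pm:=v^\pm-(v^\pm\cdot a^\pm)\,a^\pm\,.
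\]
The map $g^\pm$ is pointwise orthogonal to $\bu$ and $a^\pm$. It has mean zero on $\bbS$ and vanishes where $v^\mp\neq0$, so Lemma \ref{l:linear}(iii) applies to it.

We introduce a parameter $s=(s_1,s_2)\in\R^2$ with $|s|\leq\frac12$, to be chosen in Step 3, and set
\[
b^+:=(1+s_1)\,a^++s_2\,\bu\,,\qquad b^-:=a^-\,,\qquad w:=\frac{v^+\cdot a^+}{1+s_1}-v^-\cdot a^-\,,\qquad f:=\bar z-s_2\,w_+\,.
\]
By \eqref{e:acute}, $\{\pm w>0\}=\{v^\pm\neq0\}$. Hence, for every $s$,
\begin{equation}\label{e:split}
z=f\,\bu+w_+\,b^+-w_-\,b^-+g^+-g^-\,.
\end{equation}
We take
\[
\Xi^\pm:=\bu\otimes\nabla\ell_f+b^\pm\otimes\nabla\ell_w\,.
\]
The rows of $\Xi^\pm$ are $\xi_0+b_j^\pm\xi_1$, where $\xi_0:=Q^{-1/2}\nabla\ell_f$ and $\xi_1:=\nabla\ell_w$. These two vectors depend continuously on $s$, and $|\xi_0|+|\xi_1|\leq C\|z\|_\infty$.

\medskip
\noindent\textbf{Step 3. Balancing.} We claim that $\Xi^\pm$ are balanced for some $s$ with $|s|\leq C\|z\|_\infty$. Let $N_0:=N(\xi_0)$ and write
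\[
\frac{(-\xi_1,0)}{\sqrt{1+|\xi_0|^2}}=\beta N_0+Y\,,\qquad Y\perp N_0\,.
\]
For $|b|\leq2$, the vector $N(\xi_0+b\xi_1)$ is the normalization of $(1+\beta b)N_0+bY$, whose length we call $R$. Since $R^2-(1+\beta b)^2=b^2|Y|^2$, we have the exact identity
\[
N(\xi_0+b\xi_1)=N_0-\tfrac12\gamma_1(b)\,|Y|^2N_0+\gamma_2(b)\,Y\,,\qquad\gamma(b):=\left(\frac{2b^2}{R\,(R+1+\beta b)}\,,\ \frac bR\right)\,.
\]
So the matrices are balanced as soon as
\[
\Gamma(s):=\sum_j\left(\gamma(b_j^+)-\gamma(b_j^-)\right)\in\R^2
\]
vanishes. The map $\Gamma$ is continuous. As $|\beta|+|Y|\leq C\|z\|_\infty$, we have $\gamma(b)=(b^2,b)+O(\|z\|_\infty)$. Recalling that $a^\pm$ are unit vectors orthogonal to $\bu$, we find
\[
\Gamma(s)=\left(2s_1+|s|^2,\ \sqrt Q\,s_2\right)+O(\|z\|_\infty)\,.
\]
If $C_0$ is large and $\eta_0$ is small, then $s\cdot\Gamma(s)>0$ on the circle $|s|=C_0\|z\|_\infty$. By Brouwer's theorem $\Gamma$ has a zero inside this circle. We fix $s$ to be such a zero.

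\medskip
\noindent\textbf{Step 4. The competitor.} Following \eqref{e:split}, define
\[
h:=\hat f\,\bu+(\hat w)_+\,b^+-(\hat w)_-\,b^-+\chi\,(g^+-g^-)\,.
\]
Clearly $h=z$ on $\bbS$. We claim that $h\in\sC^\pm\setminus\R\one$ where $\pm\hat w>0$, and that $h\in\R\one$ where $\hat w=0$. In $\bbD_{r_0}$ this holds because $\chi=0$ and $b^\pm\in\sC^+\setminus\R\one$. Outside $\bbD_{r_0}$ we have $\hat w=w$, and
\[
h=\bar z\,\bu\pm\left((1-\chi)(v^\pm\cdot a^\pm)\,a^\pm+\chi v^\pm\right)\qquad\text{on }\{\pm w\geq0\}\,.
\]
The term in parentheses lies in $\sW$ and vanishes exactly where $w=0$. This proves the claim.

Almost everywhere on $\{\pm\hat w\geq0\}$ we have $D(\chi g^\mp)=0$ and
\[
Dh-\Xi^\pm=\bu\otimes\nabla(\hat f-\ell_f)+b^\pm\otimes\nabla(\hat w-\ell_w)\pm D(\chi g^\pm)\,.
\]
If $b^\pm$ were replaced by $a^\pm$, the three terms would be mutually orthogonal. Since $|b^\pm-a^\pm|=O(\eta_0)$, it follows that
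\[
\cD(h)=(1+O(\eta_0))\left(\Dir(\hat f-\ell_f)+\Dir(\hat w-\ell_w)+\Dir(\chi g^+)+\Dir(\chi g^-)\right)\,.
\]
The same computation for \eqref{e:split} gives
\[
\cD(z)=(1+O(\eta_0))\left(\Dir(f-\ell_f)+\Dir(w-\ell_w)+\Dir(g^+)+\Dir(g^-)\right)\,.
\]
By Lemma \ref{l:linear}(i) and (iii), each of the four terms in the first line is at most $1-c_1$ times the corresponding term in the second. The proposition follows with $c_0=\frac12c_1$ if $\eta_0$ is small.\qed

\section{Proof of Proposition \ref{p:epi}: final step}\label{s:final}

In this section $o(1)$ denotes a quantity which depends only on $m$, $Q$, and $\eta$, and which tends to $0$ with $\eta$. Let $\lambda$, $K$, $z$ be given by Proposition \ref{p:lip}, and apply Proposition \ref{p:graphs} to $z$ to get $\Xi^\pm$ and $h$. Let $\cE$ be the corresponding relative area, and set $\cE_0:=\cE(\phi,\bC)$.

We have $|N_j^\pm-e|\leq C\eta\leq\frac12\sqrt\eta$. So $|\nu_j-N_j^\pm|\geq\frac12|\nu_j-e|$ wherever $|\nu_j-e|>\sqrt\eta$, and Lemma \ref{l:cal}(i) gives $X\leq8\cE_0$. By \eqref{e:lip},
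\begin{equation}\label{e:bad}
\lambda^2\,|\bbD\setminus K|\leq o(1)\,\cE_0\,.
\end{equation}

Let $K'$ be the set of points of $K\cap\bbD$ at which $K$ has density $1$. At each point of $K'\times\R$, the labelings $\phi$ and $\phi^z$ agree on a set of density $1$. They therefore have the same jumps in $K'\times\R$, and $\cE(\phi^z,K'\times\R)\leq\cE_0$. On the rest of $\bbD$ we use $|Dz|+|\Xi^\pm|\leq C\lambda$. Lemma \ref{l:graph} and \eqref{e:bad} give
\[
\cD(z)\leq2(1+C\lambda^2)\,\cE_0+C\lambda^2|\bbD\setminus K|\leq(2+o(1))\,\cE_0\,.
\]

Define $\psi:=\phi^h$ in $\bC$ and $\psi:=\phi$ outside $\bC$. By Lemma \ref{l:graph} and Proposition \ref{p:graphs},
\[
\cE(\psi,\bC)\leq\tfrac12\cD(h)\leq(1-c_0+o(1))\,\cE_0\,.
\]
The inner trace of $\psi$ on $\partial\bC$ is $\phi^z$. By homogeneity, its outer trace is the restriction of $\phi$, and the two traces agree a.e.\ outside $(\bbS\setminus K)\times[-C\eta,C\eta]$. Since $K$ is invariant under dilations and $\eta\leq\lambda^2$,
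\[
\cE(\psi,\partial\bC)\leq2\,\bF(\psi,\partial\bC)\leq C\eta\,\Ha^{m-1}(\bbS\setminus K)\leq C\lambda^2|\bbD\setminus K|\leq o(1)\,\cE_0\,.
\]
We now fix $\eta$ so small that $\cE(\psi,\overline\bC)\leq(1-\frac12c_0)\,\cE_0$.

In $\overline\bC$, both $\phi$ and $\psi$ equal $\zero$ for $t>C\eta$ and $\one$ for $t<-C\eta$. In particular they agree outside a compact subset of $B_2$. By Lemma \ref{l:cal}(ii), the inclusion $B_1\subset\bC$, and Lemma \ref{l:cal}(iii),
\[
\bF(\phi,B_2)-\bF(\psi,B_2)=\cE(\phi,\overline\bC)-\cE(\psi,\overline\bC)\geq\frac{c_0}2\,\cE_0\geq\frac{c_0}2\left(\bF(\phi,B_1)-Q\omega_m\right)\,.
\]
As $\phi$ is $0$-homogeneous, the labeling $x\mapsto\psi(2x)$ satisfies the conclusion of Proposition \ref{p:epi} with $\kappa=2^{-m-1}c_0$.\qed

\appendix

\section{Proof of Lemma \ref{l:label}}

Project radially onto $\partial B$ from a point of $B\setminus\spt(S)$. This yields a Lipschitz map $\Pi$ of $\R^{m+1}$ which is the identity outside $B$ and sends $\spt(S)$ into the complement of $B$. Since $\Pi$ is the identity near $\spt^p(\partial S)$, the rectifiable current $Z:=S-\Pi_\sharp S$ is a cycle mod $p$, and it equals $S$ in $B$. The cone over $Z$ has the form $\cur f$ with $f\in L^1(\R^{m+1};\Z)$, and $\partial\cur f=Z$ mod $p$ by the homotopy formula.

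Let $\tilde f\in\{0,\dots,p-1\}$ be the remainder of $f$ mod $p$. We claim that $\tilde f\in BV$. By the definition of congruence there are integer rectifiable $m$-currents $R_k,R_k'$ and integer valued $L^1$ functions $f_k,f_k'$ such that
\[
Z-\partial\cur f=R_k+\partial\cur{f_k}+p\left(R_k'+\partial\cur{f_k'}\right)\,,\qquad\mass(R_k)+\|f_k\|_{L^1}\to0\,.
\]
The function $g_k:=f+f_k+pf_k'$ satisfies $\partial\cur{g_k}=Z-R_k-pR_k'$, so it is an integer valued $BV$ function. Its remainder $\tilde g_k$ jumps only where the multiplicity of $Z-R_k$ is nonzero. Hence $|D\tilde g_k|(\R^{m+1})\leq p\,\mass(Z-R_k)$ is bounded. Moreover $|\tilde g_k-\tilde f|\leq p|f_k|$, and the claim follows from the lower semicontinuity of the total variation.

The integer rectifiable currents $\partial\cur{\tilde f}$ and $Z$ are congruent mod $p$, and so their multiplicities are congruent a.e. We take $\phi:=\sigma^{\tilde f}$ in $B$. The last assertion of the lemma follows from \eqref{e:isometry}.\qed

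\end{document}
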